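\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\compl}{\mathsf{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hb}{hb}

\begin{document}

\title{Which levels of knotting of a spatial handlebody are intrinsic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a handlebody $H\subset S^3$ of genus $g\geq 2$ with complement $M$, we determine which of the eight instances of knotting introduced by Benedetti and Frigerio depend only on $M$. For $g=2$ all of them do, while for $g\geq 3$ exactly two do not. In particular, $M$ has maximal cut number if and only if $H$ has a homology boundary constituent link, and $M$ has a $\partial_R$--connected cut system if and only if $H$ has a boundary constituent link. This answers, in every genus, the two questions on cut systems left open by those authors. We also show that the first equivalence has no analogue for intermediate cut numbers, by listing all the pairs formed by the cut number of $M$ and the size of the largest homology boundary link carried by a spine of $H$. The proofs use equations in unitary groups, geometrization, Property R, satellite constructions and Alexander modules.
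\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $M\subset S^3$ be a \emph{domain}, that is, a compact connected smooth 3--submanifold whose boundary is non--empty and contains no spheres. Its \emph{cut number} $\cut(M)$ counts how many disjoint, connected, two--sided proper surfaces can be removed from $M$ without disconnecting it. This is also the largest rank of a free quotient of $\pi_1(M)$, so that
$$1\leq \cut(M)\leq \rk H_1(M)\, .$$
Links whose complements attain the upper bound are called \emph{homology boundary links}. Further domains attaining it are obtained from such a complement by drilling arcs, each of which joins two different boundary components. One of our results is that there are no others.

\smallskip

We mainly deal with the complement $M=\compl(H)$ of a handlebody $H\subset S^3$ of genus $g\geq 2$. Benedetti and Frigerio \cite{BF} measure the knotting of $H$ by asking whether some spine of $H$, or the $g$--component link that it carries, is trivial, split, boundary or homology boundary. This gives eight \emph{instances of knotting}. Let us call a property of $H$ \emph{intrinsic} if it depends only on the homeomorphism type of $M$. This is a real restriction, since $H$ is not determined by $M$: see Suzuki \cite{Suz75} for $g\geq 3$, and Motto \cite{Motto} and Lee--Lee \cite{LL} for $g=2$. What is lost in passing from $H$ to $M$ is still under investigation \cite{KOW}.

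It is shown in \cite{BF} that, in genus 2, three of the eight instances are intrinsic. The deepest of these results is that $H$ has a boundary spine exactly when $M$ has a cut system whose surfaces have connected boundaries. Whether the analogous statements hold for the higher instances is asked in \cite[Section 9]{BF}, together with the problem of treating non--maximal cut numbers. We know of no later progress on these questions.

\smallskip

Here we decide, for each of the eight instances and in each genus, whether it is intrinsic, and we describe completely what happens for non--maximal cut numbers. The statements are collected in Section~\ref{levels}. The key step is the following. If $\cut(M)=g$, then $\partial M$ bounds a preferred abstract handlebody $W$. In the situation treated in \cite{BF}, the closed manifold $H\cup W$ is dominated by $S^3$, and so is simply connected. In general no such map is available. We use a theorem of Gerstenhaber and Rothaus to prove that $H\cup W$ is nevertheless the 3--sphere.

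\section{Basic facts on spines and cut systems}\label{basic}

We write $\compl(\cdot)$ for the closed complement in $S^3$ of a handlebody, or of a regular neighbourhood of a graph or link. Unless otherwise stated, $H\subset S^3$ is a handlebody of genus $g\geq 2$, $M=\compl(H)$ and $S=\partial M$. References to \cite{BF} follow the numbering of its 2011 arXiv version.

\subsection{Spines and constituent links}\label{spines}
A \emph{handcuff graph} $\Gamma$ is the union of a link $L_\Gamma=K_1\cup\dots\cup K_g$ and a star with $g$ \emph{legs}, whose $i$--th leg ends on $K_i$ and which is otherwise disjoint from $L_\Gamma$. (One may use a trivalent tree instead of a star, as in \cite{BF}. This makes no difference below.) If $H$ is a regular neighbourhood of $\Gamma$, then $\Gamma$ is a \emph{spine} and $L_\Gamma$ is a \emph{constituent link} of $H$.

The meridian disks of the legs cut $H$ into a ball and $g$ solid tori, and every such system of disks arises from a spine. Their boundaries $c_1,\dots,c_g$ cut $S$ into a planar surface $Q$ and one--holed tori $P_1,\dots,P_g$. The group $\pi_1(\compl(L_\Gamma))$ is the quotient of $\pi_1(M)$ by the normal closure of the $c_i$'s.

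\subsection{Cut systems and maps to a rose}
A \emph{cut system} of $M$, or of $\compl(L_\Gamma)$, is a family of $g$ disjoint connected oriented proper surfaces $S_1,\dots,S_g$ with connected complement. A cut system of $M$ is \emph{$\partial$--connected} if every $\partial S_i$ is connected. It is \emph{$\partial_R$--connected} if every $\partial S_i$ has exactly one component that does not separate $S$.

Let $F_g=F(t_1,\dots,t_g)$ be the fundamental group of the rose $R_g$, and let $q_i$ be the midpoint of the $i$--th petal. A map $f$ from a manifold to $R_g$ which is transverse to the $q_i$'s determines disjoint cooriented hypersurfaces $f^{-1}(q_i)$. Their dual graph $G$ has oriented edges labelled by the $t_i$'s, and $f_*$ factors through $\pi_1(G)$. Conversely, every such labelled family of hypersurfaces arises from a map. In particular, a cut system defines an epimorphism onto $F_g$.

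The following is a relative form of the classical tubing argument, phrased in terms of Stallings' foldings \cite{Stfold}.

\begin{lem}\label{tubing}
Let $\varphi\colon\pi_1(M)\to F_g$ be an epimorphism. Let $f_0\colon S\to R_g$ be transverse to the $q_i$'s and induce the restriction of $\varphi$, up to conjugation. Then $M$ has a cut system with $\partial S_i=f_0^{-1}(q_i)$ for every $i$.
\end{lem}
\begin{proof}
As $R_g$ is aspherical, $f_0$ extends to a transverse map $f\colon M\to R_g$ inducing $\varphi$. The labelling map $G\to R_g$ on the dual graph is $\pi_1$--surjective. Suppose that two edges with the same label start, or end, at the same vertex. Join the two corresponding surfaces by a tube inside the corresponding region. This does not affect the boundaries. It folds the two edges together, so it preserves $\pi_1$--surjectivity and lowers the number of edges.

Eventually $G\to R_g$ is a $\pi_1$--surjective immersion. Then at the base vertex there is a loop labelled $t_i$ for each $i$, and no room for other edges. Hence $G=R_g$, which means that the surfaces form a cut system.
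\end{proof}

\section{Instances of knotting: the problems and the main results}\label{levels}

\subsection{The eight instances}
Consider the following properties of a spine $\Gamma$ and of its link.
\begin{itemize}
\item[$(1)_S$] $\Gamma$ is planar.
\item[$(2)_S$] $\Gamma$ is \emph{split}: the $K_i$'s lie in disjoint balls, the boundary of each of which meets $\Gamma$ in a single point of a leg.
\item[$(3)_S$] $\Gamma$ is a \emph{boundary spine}: the $K_i$'s bound disjoint Seifert surfaces whose interiors miss $\Gamma$.
\item[$(4)_S$] $\Gamma$ is a \emph{homology boundary spine}: $\compl(L_\Gamma)$ has a cut system that misses the star.
\item[$(1)_L$] $L_\Gamma$ is trivial.
\item[$(2)_L$] $L_\Gamma$ is completely split.
\item[$(3)_L$] $L_\Gamma$ is a boundary link: the $K_i$'s bound disjoint Seifert surfaces.
\item[$(4)_L$] $L_\Gamma$ is a homology boundary link.
\end{itemize}
Following \cite{BF}, $H$ is \emph{$(k)_S$--unknotted} if some spine has property $(k)_S$, and \emph{$(k)_S$--knotted} otherwise. The same goes for $(k)_L$.

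By Waldhausen's Theorem \cite{Wald}, $H$ is $(1)_S$--unknotted if and only if $M$ is a handlebody. For $g=2$, the instances $(2)_S$ and $(3)_S$ are intrinsic by \cite[Proposition 4.3 and Theorem 3.11]{BF}.

\subsection{The higher instances}
Points (a) and (b) below answer, respectively, questions (b) and (a) of \cite[Section 9]{BF}.

\begin{teo}\label{high}
For every $g\geq 2$ the following facts hold.
\begin{enumerate}
\item[(a)] $H$ is $(4)_L$--unknotted $\Longleftrightarrow$ $H$ is $(4)_S$--unknotted $\Longleftrightarrow$ $\cut(M)=g$.
\item[(b)] $H$ is $(3)_L$--unknotted $\Longleftrightarrow$ $M$ has a $\partial_R$--connected cut system.
\item[(c)] $H$ is $(3)_S$--unknotted $\Longleftrightarrow$ $M$ has a $\partial$--connected cut system.
\end{enumerate}
\end{teo}

Point (c) is due to Benedetti and Frigerio, who prove it for $g=2$ and observe that it extends to every genus. For $g=2$, the first equivalence in (a) is also theirs. We recover both along the way.

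Point (a) does not need the boundary to be connected. The domains in the next statement are the \emph{weakly--Helmholtz} domains studied in \cite{BFG}. Knots are regarded as handcuff graphs of genus one.

\begin{teo}\label{domains}
A domain $M$ satisfies $\cut(M)=\rk H_1(M)$ if and only if it is homeomorphic to the complement of a union of disjoint handcuff graphs whose constituent links, taken together, form a homology boundary link. Such graphs can be found as spines of any union of disjoint handlebodies whose complement is homeomorphic to $M$.
\end{teo}

\subsection{The lower instances}
Here the answer depends on the genus. We denote by $M[c]$ the result of attaching a 2--handle to $M$ along a simple closed curve $c\subset S$.

\begin{teo}\label{genus2}
Let $g=2$, and let $c$ range over the essential separating simple closed curves of $S$.
\begin{enumerate}
\item[(a)] $H$ is $(2)_L$--unknotted if and only if some $M[c]$ is reducible.
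\item[(b)] $H$ is $(1)_L$--unknotted if and only if some $\pi_1(M[c])$ is free.
\end{enumerate}
\end{teo}

\begin{teo}\label{genus3}
For every $g\geq 3$ there are genus $g$ handlebodies $H,H'\subset S^3$ with homeomorphic complements such that $H$ has a trivial constituent link, while every constituent link of $H'$ has irreducible complement.
\end{teo}

Thus no constituent link of $H'$ is even partially split. Together with Proposition~\ref{splitspine} below, which deals with $(2)_S$, these results give the whole picture.

\begin{cor}
In genus $2$, all eight instances of knotting are intrinsic. In each genus $g\geq 3$, the instances $(1)_L$ and $(2)_L$ are not intrinsic, and the other six are.
\end{cor}

\subsection{Non--maximal cut numbers}
Let $\hb(H)$ be the largest number of components of a homology boundary link which is a sublink of some constituent link of $H$. The group of such a sublink is a quotient of $\pi_1(M)$, so
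$$1\leq \hb(H)\leq \cut(M)\leq g\, .$$
Theorem~\ref{high} says that $\cut(M)=g$ forces $\hb(H)=g$. There is no other constraint.

\begin{teo}\label{pairs}
As $H$ varies among the spatial handlebodies of genus $g\geq 2$, the pair $(\hb(H),\cut(M))$ takes exactly the values
$$(g,g)\qquad\text{and}\qquad (h,k),\quad 1\leq h\leq k\leq g-1\, .$$
\end{teo}

In particular, for $g\geq 3$, the cut number may be $g-1$ although no spine carries a homology boundary link with more than one component.

\section{The lower instances of knotting}\label{low}

\subsection{Split spines}
We first record a consequence of classical facts on Heegaard splittings.

\begin{prop}\label{splitspine}
$H$ is $(2)_S$--unknotted if and only if $M$ is a boundary connected sum of $g$ knot complements.
\end{prop}
\begin{proof}
Only the ``if'' part needs an argument. We have $M=C\cup E_1\cup\dots\cup E_r$, where the $E_j$'s are complements of non--trivial knots, and $C$ is a compression body with $\partial_+C=S$ and $\partial_-C=\bigcup\partial E_j$. We prove by induction on $g$ that a handlebody with a complement of this form has a split spine. There is nothing to prove for $g=1$.

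The surface $S$ is a Heegaard surface of $Y=H\cup C$. If $r>0$, then $\partial Y$ is compressible in $Y$, because $S^3$ contains no incompressible torus. So $Y$ is $S^3$, or a solid torus, or reducible. In each case every Heegaard splitting of genus at least 2 is reducible, by \cite{Wald}, \cite{ST} and Haken's Lemma \cite{CG} respectively. A reducing sphere decomposes $H$ into two spatial handlebodies of smaller genus, whose complements have the same form.
\end{proof}

\subsection{Genus two}
Scharlemann \cite{Sch} and Taylor \cite{Taylor} compared the manifolds $M[c]$ for different meridians $c$ of one handlebody. We need to know that a reducing curve is a meridian in the first place. We use Gabai's Property R theorem \cite[Corollary 8.3]{Gabai}: if $0$--surgery on a knot in $S^3$ is reducible, then the knot is trivial.

\begin{prop}\label{propR}
Let $g=2$, and let $c\subset S$ be essential and separating. If $M[c]$ is reducible, then $c$ bounds a disk in $H$ or in $M$.
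\end{prop}
\begin{proof}
The curve $c$ cuts $S$ into two one--holed tori $P_1,P_2$, so the framing induced by $S$ on the knot $c$ is the Seifert framing. The $0$--surgery on $c$ is therefore
$$Y=M[c]\cup H[c]\, ,$$
where two connected manifolds are glued along two tori. Each of these tori is non--separating in $Y$, so $H[c]$ lies in no ball of $Y$. It follows that an essential sphere in $M[c]$ is essential in $Y$. By Gabai's theorem, $c$ is unknotted.

Now $P_1$ and $P_2$ are proper surfaces with non--abelian fundamental group in the solid torus $\compl(c)$. By the Loop Theorem, $P_1\cup P_2$ has a compressing disk. This disk lies in $H$ or in $M$, and its boundary is essential in some $P_i$. Either that boundary is parallel to $c$, or it is non--separating, and then $c$ bounds a band sum of two copies of the disk.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus2}]
If $\Gamma$ is a spine, then $\compl(L_\Gamma)=M[c_1]$. This gives both ``only if'' statements.

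Let $M[c]$ be reducible. If $c$ bounds a disk in $H$, then $M[c]$ is the complement of a constituent link, which is therefore split. Otherwise $M$ is $\partial$--reducible by Proposition~\ref{propR}, and then $H$ has a split spine by \cite[Proposition 4.3]{BF}. This proves (a).

Let $\pi_1(M[c])$ be free. Then the two boundary tori of $M[c]$ are compressible, so $M[c]$ is reducible. If $c$ bounds a disk in $H$, we get a constituent link with free group, which is trivial. If $c$ bounds a disk in $M$, then $\pi_1(M)=\pi_1(M[c])$ is free. So $M$ is a handlebody and $H$ has a planar spine.
\end{proof}

\subsection{Higher genus: two fillings}
We turn to Theorem~\ref{genus3}. Set $n=g-1\geq 2$. Take a planar handcuff graph with loops $K_1,\dots,K_n$ and centre $v$, and an unknot $K_0$ split from it. The group of the trivial link $L=K_0\cup\dots\cup K_n$, based at $v$, is free on meridians $x_0,\dots,x_n$. For $i\geq 1$ we take $x_i$ to be reached along the $i$--th leg.

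For each $i\geq1$, push a finger of the $i$--th leg across $K_0$, choosing its path so that the meridian reached along the new leg is
$$u_i=w_ix_iw_i^{-1},\qquad w_i=x_ix_0x_i^{-1}\, .$$
If we forget $K_0$, these moves are isotopies. Let $U$ be a regular neighbourhood of the new graph, with $c_1,\dots,c_n$, $Q$ and $P_1,\dots,P_n$ as in Subsection~\ref{spines}. Then $V=\compl(U)$ is a handlebody containing $K_0$. The $c_i$'s bound disjoint disks in $V$, which cut it into a ball and $n$ solid tori. Let $X$ be the complement in $V$ of an open tubular neighbourhood of $K_0$.

\begin{lem}\label{X}
$X$ is irreducible, and $\partial X\setminus(c_1\cup\dots\cup c_n)$ is incompressible in $X$.
\end{lem}
\begin{proof}
Suppose that a homotopically non--trivial simple curve of $Q$ bounds a disk in $X$. Coning the curve to $v$ inside $U$, we get a sphere which misses $K_0$, meets the graph only at $v$, and separates two legs, say the $i$--th and the $j$--th. So the group of $L$ is the free product of the groups of the links on the two sides. Map it to the symmetric group $\mathfrak S_3$ by sending all the meridians on one side to $(12)$ and all those on the other side to $(13)$. Then $u_i$ and $u_j$ have different images. On the other hand, $x_0$ and $x_i$ go to transpositions $a$ and $b$, so $u_i$ goes to $babab=a$. The same holds for $u_j$, a contradiction.

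In particular no $c_i$ bounds a disk in $X$. Hence no essential curve of $P_i$ does, by the band sum argument used above. If $X$ were reducible, $K_0$ would lie in a ball of $V$, and a disk of $V$ bounded by $c_1$ could be moved off that ball. Finally, the torus around $K_0$ is incompressible, since $X$ is irreducible and is not a solid torus.
\end{proof}

\begin{lem}\label{Uprime}
One can glue a handlebody $U'$ to $V$ so that $V\cup U'\cong S^3$ and no homotopically non--trivial simple curve of $Q$ bounds a disk in $U'$.
\end{lem}
\begin{proof}
The closure $L_\beta$ of the pure braid $\beta=\sigma_1^2\cdots\sigma_{n-1}^2$ is non--split, because of its linking numbers. Join its $n$ components by a star lying in a meridian disk of the braid solid torus, and let $V'$ be a regular neighbourhood of this handcuff graph. Its complement $U'$ is the union, along a longitudinal annulus, of a solid torus and the product of an $n$--holed disk with an interval. So $U'$ is a handlebody.

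Identify $V$ with $V'$ so that the disks bounded by the $c_i$'s become the meridian disks of the legs. A non--trivial simple curve of $Q$ bounds a disk in the central ball of $V'$. If it also bounded a disk in $U'$, we would get a sphere splitting $L_\beta$.
\end{proof}

Choose a proper arc $\alpha\subset X$ from the torus around $K_0$ to $Q$, and let $M_0$ be obtained from $X$ by drilling out $\alpha$. Adding neighbourhoods of $\alpha$ and $K_0$ to $U$ and to $U'$, we get genus $g$ handlebodies $H_0$ and $H_0'$ with
$$M_0\cup H_0\cong S^3\cong M_0\cup H_0'\, .$$
Let $S=\partial M_0$, let $c_0$ be the boundary of the foot of the tube around $\alpha$ in $Q$, and put $c=c_0\cup\dots\cup c_n$. Then $c$ cuts $S$ into $g$ one--holed tori and a planar surface $\widehat Q\subset Q$.

The surface $S\setminus c$ is incompressible in $M_0$. Indeed, by Lemma~\ref{X}, the boundary of a compressing disk would be inessential in $\partial X$, hence parallel to $c_0$. This would give a sphere in $X$ meeting $\alpha$ once, whereas $X$ is irreducible.

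\subsection{Higher genus: a satellite construction}
Push $c$ into $M_0$, obtaining a link $\eta=\eta_0\cup\dots\cup\eta_n$ framed by $S$. Let $M$ be obtained from $M_0$ by replacing a tubular neighbourhood of each $\eta_i$ with a trefoil complement $E_i$, so that the framing curve of $\eta_i$ becomes the meridian of the trefoil. We use two standard facts.
\begin{enumerate}
\item[(S1)] If, in some 3--manifold, $\eta_i$ bounds a disk that induces its framing and misses the other components of $\eta$, then the replacement along $\eta_i$ does not change the manifold. Indeed, attaching a 2--handle to $E_i$ along a meridian gives a ball.
\item[(S2)] A union of irreducible 3--manifolds along surfaces that are incompressible on both sides is irreducible.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{genus3}]
In $M_0\cup H_0$, the components of $\eta$ are meridians of the legs of a spine with constituent link $L$. So they bound disjoint disks missing $L$. In $M_0\cup H_0'$ they also bound disjoint disks, since $c_1,\dots,c_n$ do so in $V$, and $c_0$ bounds a small disk of $Q$. All these disks induce the framing given by $S$, because each $c_i$ separates $S$.

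By (S1), both $M\cup H_0$ and $M\cup H_0'$ are 3--spheres. Let $H$ and $H'$ be the resulting spatial handlebodies. By (S1) again, $L$ gives a trivial constituent link of $H$.

Let $L'\subset H'=H_0'$ be any constituent link. Its complement in $M\cup H'$ is
$$Z\cup E_0\cup\dots\cup E_n\, ,$$
where $Z$ is the complement of $L'\cup c$ in $M_0\cup H_0'$. The components of $L'$ form a basis of $H_1(H_0')$. Hence $H_0'\setminus L'$ is irreducible, and every proper disk in it separates $H_0'$. We distinguish two cases.

\smallskip

\emph{Case 1: $S\setminus c$ is incompressible in $H_0'\setminus L'$.} It is also incompressible in $M_0$, which is irreducible because it is a domain with connected boundary. So $Z$ is irreducible by (S2). As $Z$ is not a solid torus, its boundary is incompressible. By (S2) again, the complement of $L'$ is irreducible.

\smallskip

\emph{Case 2: $S\setminus c$ has a compressing disk $D$ in $H_0'\setminus L'$.} Since $D$ separates, we may assume that $\partial D\subset\widehat Q$. The handlebody $H_0'$ retracts onto $U'$, so $\partial D$ is null--homotopic in $U'$. By Dehn's Lemma and Lemma~\ref{Uprime}, $\partial D$ is trivial in $Q$. So it is parallel to $c_0$, and after an isotopy of $L'$ in $H_0'$ we may assume that $D$ is the meridian disk of $\alpha$.

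The complement of $L'$ in $H_0'$ is a compression body, and $D$ cuts it into two compression bodies. The one with outer boundary of genus one is a product. Therefore, up to isotopy, $L'=K_0\cup L''$, where the components of $L''\subset U'$ form a basis of $H_1(U')$. By (S1), we may disregard $\eta_0$ and $E_0$.

As before, $U'\setminus L''$ is irreducible and its proper disks are separating. So $\partial V\setminus(c_1\cup\dots\cup c_n)$ is incompressible in it, by Lemma~\ref{Uprime}. By Lemma~\ref{X} and (S2), the complement of $L'\cup c_1\cup\dots\cup c_n$ in $V\cup U'$ is irreducible. Gluing in $E_1,\dots,E_n$, we conclude as in Case~1.
\end{proof}

\section{The higher instances of knotting}\label{higher}

In this Section, up to Subsection~\ref{proofhigh}, we assume that $\cut(M)=g$, and we fix an epimorphism $\varphi\colon\pi_1(M)\to F_g$. Let $\psi\colon\pi_1(S)\to F_g$ be its restriction, and put
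$$J=\psi(\pi_1(S))\, .$$

\subsection{The handlebody associated to a cut system}
The subgroup $J$ was considered by Jaco \cite{Jaco}. For $g=2$, the next Lemma is essentially contained in \cite[Section 6]{BF}.

\begin{lem}\label{W}
The group $J$ is free of rank $g$, and $H_1(J)\to H_1(F_g)$ is an isomorphism. Moreover, there is a handlebody $W$ with $\partial W=S$ such that $\psi$ induces an isomorphism $\pi_1(W)\cong J$.
\end{lem}
\begin{proof}
The map $H_1(S)\to H_1(M)$ is onto, so $J$ maps onto $H_1(F_g)$ and has rank at least $g$. Realize $\psi$ by a transverse map $S\to R_g$, with dual graph $G$. Then $H_1(G)$ maps onto $H_1(F_g)$, so $b_1(G)\geq g$. The edges outside a maximal tree of $G$ correspond to disjoint curves on $S$ with connected complement. Hence there are exactly $g$ of them, and they form a complete system of meridians of a handlebody $W$.

These curves are killed by $\psi$, so we get an epimorphism $\pi_1(W)\to J$. Thus $J$ has rank $g$, and the epimorphism is injective because free groups of finite rank are Hopfian.
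\end{proof}

\subsection{The associated closed manifold}
We need two deep results.
\begin{itemize}
\item (Gerstenhaber--Rothaus \cite{GR}.) Let $y_1,\dots,y_g\in F_g$ have a matrix of exponent sums with non--zero determinant. Then, for every $m$, the map $U(m)^g\to U(m)^g$ defined by the words $y_i$ is onto.
\item (Geometrization; see \cite{MT} for Perelman's proof, and \cite{Hempel}.) The fundamental group of a closed 3--manifold is residually finite, and it is trivial only for $S^3$.
\end{itemize}
Combining the first result with residual finiteness is a well--known device, used for instance by Gordon in his work on ribbon concordance \cite{Gordon}.

\begin{prop}\label{sphere}
The manifold $N=H\cup_S W$ is homeomorphic to $S^3$.
\end{prop}
\begin{proof}
Let $m_1,\dots,m_g\in\pi_1(S)$ represent a complete system of meridians of $H$. Then $\pi_1(N)$ is the quotient of $J$ by the normal closure \emph{in $J$} of the $\psi(m_i)$'s. Since $M\cup H$ is simply connected, the normal closure of the same elements \emph{in $F_g$} is the whole of $F_g$.

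Let $\sigma\colon J\to\pi_1(N)\to U(m)$ come from any unitary representation of $\pi_1(N)$, and let $y_1,\dots,y_g$ be a basis of $J$. By Lemma~\ref{W}, the matrix of exponent sums of the $y_i$'s is unimodular. So there is a homomorphism $\tau\colon F_g\to U(m)$ with $\tau(y_i)=\sigma(y_i)$ for all $i$. In other words, $\tau$ extends $\sigma$. Then $\tau$ kills every $\psi(m_i)$, so $\tau$ is trivial, and hence so is $\sigma$.

We conclude that $\pi_1(N)$ has no non--trivial finite quotient. It is therefore trivial, and $N\cong S^3$.
\end{proof}

The solvability of non--singular systems of equations over arbitrary groups has recently been announced \cite{OAI}. It would make residual finiteness unnecessary here, but we do not rely on it.

\subsection{From bases of $J$ to spines}
Call $(a_i,b_i)_{i=1}^g$ a \emph{standard system} if the $a_i$'s are disjoint curves on $S$ bounding disks in $H$, the $b_i$'s are disjoint cooriented curves on $S$ bounding disks in $W$, and $a_i$ meets $b_j$ transversely in $\delta_{ij}$ points. The disks bounded by the $b_i$'s determine a dual basis of $\pi_1(W)=J$, up to an inner automorphism.

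\begin{lem}\label{nielsen}
Every basis of $J$ is dual to a standard system.
\end{lem}
\begin{proof}
A standard system exists by Proposition~\ref{sphere} and Waldhausen's Theorem \cite{Wald}. By Nielsen's Theorem, it is enough to realize the elementary moves on its dual basis $(y_i)$. Permutations and inversions correspond to renumbering the pairs and reversing coorientations.

For $i\neq j$, join a chosen side of $b_i$ to a chosen side of $b_j$ by an arc whose interior misses all the curves. This is possible because their complement is connected. Replace $b_i$ with the band sum $b_i'$ of $b_i$ and $b_j$ along this arc. In the dual basis, $y_j$ is replaced by $y_jy_i^{\pm1}$ or $y_i^{\pm1}y_j$, and all four possibilities arise from the choices of sides.

The curve $b_i'$ meets each of $a_i$ and $a_j$ once, and misses the other $a_l$'s. Replace $a_j$ with the band sum of $a_j$ and $a_i$ along a subarc of $b_i'$ joining them. The new curve misses $b_i'$, meets $b_j$ once, and misses all the other curves. So the new system is standard.
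\end{proof}

\begin{prop}\label{bases}
$H$ has a homology boundary spine. If $J$ has a basis of the form $(w_it_iw_i^{-1})_{i=1}^g$, then $H$ has a boundary constituent link. If $J=F_g$, then $H$ has a boundary spine.
\end{prop}
\begin{proof}
Let $(y_i)$ be a basis of $J$, and let $(a_i,b_i)$ be a standard system dual to it. The boundaries $c_i$ of regular neighbourhoods of the sets $a_i\cup b_i$ bound disjoint disks in $H$. These cut $H$ into a ball and $g$ solid tori, with $b_i$ a longitude of the $i$--th one. Let $\Gamma$ be the corresponding spine.

The graph $G$ dual to the curves $b_i,c_i$ is a star with a loop at the end of each leg. The map $S\to G$ identifies $\pi_1(G)$ with $\pi_1(W)$, so that the $i$--th loop represents $y_i$. Choose any factorization $y_i=w_iz_iw_i^{-1}$ in $F_g$. Map $G$ to $R_g$ by sending the $i$--th leg along the word $w_i$, and the $i$--th loop along the word $z_i$. The composition $f_0\colon S\to R_g$ induces $\psi$ up to conjugation. By Lemma~\ref{tubing}, $M$ has a cut system in which $\partial S_j$ consists of one copy of $b_i$ for each letter $t_j^{\pm1}$ of $z_i$, and one copy of $c_i$ for each letter $t_j^{\pm1}$ of $w_i$.

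Taking $w_i=1$ and $z_i=y_i$, we get a cut system of $\compl(L_\Gamma)$ which misses the star. This is the first claim.

If $y_i=w_it_iw_i^{-1}$, take $z_i=t_i$. Cap off the copies of the $c_i$'s with disjoint meridian disks of the legs, and join each $b_i$ to $K_i$ by an annulus in $H$. We obtain disjoint Seifert surfaces for the $K_i$'s. If $J=F_g$, we may take $y_i=t_i$ and $w_i=1$, and then the interiors of these surfaces miss $\Gamma$.
\end{proof}

\subsection{Proofs of Theorems~\ref{high} and~\ref{domains}}\label{proofhigh}

\begin{proof}[Proof of Theorem~\ref{high}]
If $L_\Gamma$ is a homology boundary link, then $\pi_1(M)$ maps onto $F_g$. Together with Proposition~\ref{bases}, this proves (a).

If $L_\Gamma$ is a boundary link, make disjoint Seifert surfaces transverse to the star and intersect them with $M$. Each of the resulting surfaces is bounded by a longitude and by some copies of the separating curves $c_i$. They are independent in $H_2(M,\partial M)$, so they form a $\partial_R$--connected cut system. For a boundary spine, this system is $\partial$--connected.

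Conversely, take a $\partial_R$--connected cut system, and let $\varphi$ be the epimorphism that it defines. Let $G$ be the graph dual to the curves $\bigcup\partial S_i\subset S$. Then $J$ is the image of $\pi_1(G)$, and $b_1(G)=g$ as in Lemma~\ref{W}. Separating curves correspond to separating edges, so $G$ has exactly $g$ non--separating edges, one for each label. Their removal must leave a tree, all of whose edges separate $G$. Hence each of these $g$ edges is a loop.

It follows that $J$ is generated by elements $w_it_iw_i^{-1}$, $i=1,\dots,g$, which form a basis since $J$ has rank $g$. If the cut system is $\partial$--connected, then $G=R_g$ and $J=F_g$. Points (b) and (c) now follow from Proposition~\ref{bases}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{domains}]
The ``if'' part follows as in (a). For the converse, by Fox's Theorem \cite{Fox} we can reimbed $M$ as the complement of disjoint handlebodies $H^1,\dots,H^n$. Fix any such embedding. Their genera $g_j$ add up to $g=\rk H_1(M)$. Let $\varphi\colon\pi_1(M)\to F_g$ be onto, and let $J_j$ be the image of $\pi_1(\partial H^j)$, for some choice of base paths.

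Let $G_j$ be the dual graph of a transverse map $\partial H^j\to R_g$ inducing the restriction of $\varphi$. Then $b_1(G_j)\leq g_j$, and $\bigoplus H_1(G_j)$ maps onto $H_1(F_g)$. So $b_1(G_j)=g_j$. As in Lemma~\ref{W}, we get handlebodies $W_j$ with $\pi_1(W_j)\cong J_j$, and $\bigoplus H_1(J_j)\cong H_1(F_g)$.

Bases of the $J_j$'s together give $g$ words with a unimodular matrix of exponent sums. So, given unitary representations of the same dimension of the groups $\pi_1(H^j\cup W_j)$, the induced representations of the $J_j$'s extend simultaneously to $F_g$. The extension kills the meridians of all the $H^j$'s, hence it is trivial. As before, $H^j\cup W_j\cong S^3$ for every $j$.

A standard system on each $\partial H^j$ now gives a spine whose curves $c_i$ bound disks in $W_j$. Thus $\varphi$ kills all these curves, and descends to the group of the union of the constituent links.
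\end{proof}

\begin{remark}
Theorem~\ref{high}(a) characterizes $S^3$ among integral homology spheres, so that some appeal to the Poincar\'e conjecture is to be expected. Indeed, let $H\cup M$ be a Heegaard splitting of genus $g\geq2$ of a homology sphere $Y$. Then $\cut(M)=g$. If the group of some constituent link of $H$ maps onto $F_g$, then the Hopf property forces the curves $c_i$ to be null--homotopic in $M$. So $Y$ is a connected sum of homology spheres of Heegaard genus at most one, and $Y\cong S^3$.
\end{remark}

\section{Non--maximal cut numbers}\label{nonmax}

\subsection{Some earlier work}
Handlebody complements of non--maximal cut number go back to Jaco and McMillan \cite{JM} and, in genus 2, to Jaco \cite{Jaco}. Suzuki \cite{Suz84} detected them by showing that a certain Alexander ideal is not principal; see also \cite[Section 8]{BF}. We borrow from these papers one genus 2 handlebody $H_K$ whose complement $M_K$ has cut number 1, for instance Kinoshita's. Every homomorphism from $\pi_1(M_K)$ to a free group has cyclic image.

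We also use a realization theorem of Cochran and Levine \cite{CL} (see also \cite{Bellis}). If $u_1,\dots,u_g$ normally generate $F_g$, then there are a $g$--component link in $S^3$ and an epimorphism from its group onto $F_g$ which sends suitably based meridians to the $u_i$'s.

To prove Theorem~\ref{pairs}, we first show how to remove all the free quotients of $\pi_1(M)$ except a prescribed one and its quotients. Then we choose the image of $\pi_1(S)$ in that quotient so as to exclude large homology boundary sublinks. The obstruction is in the spirit of Suzuki's, but it is applied to the peripheral subgroup.

\subsection{Prescribing the free quotients}
The construction below is a satellite operation along handlebodies, similar to the infection by string links of \cite{CFT}.

\begin{lem}\label{rigid}
Let $\varphi\colon\pi_1(M)\to F_k$ be an epimorphism, $k\geq 1$. There are another embedding of $H$ in $S^3$, with complement $M^*$, and an epimorphism $\varphi^*\colon\pi_1(M^*)\to F_k$, such that:
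\begin{enumerate}
\item $\varphi^*$ and $\varphi$ agree on $\pi_1(\partial H)$;
\item every homomorphism from $\pi_1(M^*)$ to a free group with non--cyclic image factors through $\varphi^*$.
\end{enumerate}
In particular, $\cut(M^*)=k$.
\end{lem}
\begin{proof}
Take finitely many generators $\gamma_i$ of $\pi_1(M)$, and finitely many normal generators $r_j$ of $\ker\varphi$. Represent the pairs $(\gamma_i,r_j)$, up to simultaneous conjugation, by disjoint figure--eight graphs in $M$. Crossing changes among these graphs can be made along arcs that miss $H$. So we may assume that their union is planar in $S^3$. Let $V_l\subset M$ be regular neighbourhoods of the graphs.

Identify each handlebody $\compl(V_l)$ with $H_K$, and use this identification to replace $V_l$ with a copy of $M_K$. Since the $V_l$'s are unknotted and lie in disjoint balls, the ambient manifold remains $S^3$. Call $M^*$ the new complement of $H$.

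The kernels of the maps from $H_1(\partial V_l)$ to $H_1(V_l)$ and to $H_1(M_K)$ are Lagrangian subgroups. Both are complementary to the one generated by two meridians $m_1,m_2$ of $H_K$, so they differ by a symmetric integral $2\times2$ matrix. Dehn twists along meridians in the classes $m_1$, $m_2$ and $m_1+m_2$ extend over $H_K$, and generate all such matrices. We may thus choose the identification so that the two kernels coincide. Call this common kernel $A_l$.

Let $M'$ be the closure of $M\setminus\bigcup V_l$, and let $f$ be a homomorphism from $\pi_1(M')$ to a free group. The following conditions are equivalent:
\begin{itemize}
\item $f$ extends to $\pi_1(M^*)$;
\item for every $l$, the restriction of $f$ to $\pi_1(\partial V_l)$ factors through $H_1(\partial V_l)/A_l$;
\item $f$ descends to $\pi_1(M)$, and $f(\gamma_i)$ commutes with $f(r_j)$ for all $i,j$.
\end{itemize}
Here we use that homomorphisms from $\pi_1(M_K)$ to a free group factor through $H_1(M_K)=H_1(\partial V_l)/A_l$. For the same reason, the extension is unique and has the same image as $f$.

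Applying this to $\varphi$, we get $\varphi^*$. If $f$ satisfies the three conditions and has non--cyclic image, then each $f(r_j)$ is central in a non--abelian free group, hence trivial. So $f$ factors through $\varphi$, and its extension factors through $\varphi^*$.
\end{proof}

\subsection{An Alexander module obstruction}
Let $F=F(x_1,\dots,x_k)$, with derived subgroups $F'$ and $F''$, and let $\Lambda=\Z[x_1^{\pm1},\dots,x_k^{\pm1}]$. Denote by $D\colon F\to\Lambda^k$ the vector of abelianized Fox derivatives. So $Dx_j=e_j$ and $D(uv)=Du+\bar u\,Dv$, where $\bar u$ is the image of $u$ in $\Lambda$. Let $Z$ be the kernel of the map $\Lambda^k\to\Lambda$ sending $e_j$ to $x_j-1$. This is the module of 1--cycles of the maximal abelian covering of the rose, and $D$ induces an isomorphism $F'/F''\cong Z$.

The next Lemma is a simple case of Myasnikov's results on Andrews--Curtis moves in solvable groups \cite{Mya}.

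\begin{lem}\label{metab}
Given $z_1,\dots,z_k\in Z$, there are elements $u_j\in x_jF'$ which normally generate $F$ and satisfy $Du_j=e_j+z_j$.
\end{lem}
\begin{proof}
Start from $u_j=x_j$ and correct one element at a time. To correct $u_i$, pick $v\in x_iF'$ with $Dv=e_i+z_i$. Let $R$ be the normal closure of the other $u_j$'s, and put $G=F/RF''$. Then $G'$ is abelian, and $G/G'$ is generated by $u_i$.

The elements $qu_iq^{-1}u_i^{-1}$, with $q\in G'$, form a normal subgroup of $G$ with abelian quotient. So they exhaust $G'$, and $v$ is conjugate to $u_i$ in $G$. Hence there are $q\in F$ and $r\in R$ with $qu_iq^{-1}r\in vF''$. Replacing $u_i$ with this element preserves normal generation.
\end{proof}

\begin{prop}\label{algebra}
For every $k\geq 2$ there is a subgroup $J=\langle u_1,\dots,u_{k+1}\rangle$ of $F=F_k$, with $u_1,\dots,u_k$ normally generating $F$, which has the following property. If $a\geq 0$, $r\geq a+2$ and $\rho\colon F_a*F\to F_r$ is onto, then $\rho(F_a*J)$ has rank greater than $r$.
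\end{prop}
\begin{proof}
\emph{Construction of $J$.} Choose distinct odd primes $p_1,\dots,p_k$. The ideals $\fa_i=(p_i,x_i+1)$ of $\Lambda$ are pairwise comaximal.

Fix $i$, and write $p=p_i$, $f=x_i+1$. In the ring $\Lambda/\fa_i^k$, the element $x_i-1$ is invertible. So $(\Lambda/\fa_i^k)^k$ has a basis consisting of $\epsilon_0=(x_i-1)^{-1}e_i$ and of the vectors $e_j-(x_j-1)\epsilon_0$, $j\neq i$, which we rename $\epsilon_1,\dots,\epsilon_{k-1}$. The latter lie in the image of $Z$, because $(x_i-1)e_j-(x_j-1)e_i\in Z$.

By Lemma~\ref{metab} and the Chinese Remainder Theorem, we can choose normal generators $u_j\in x_jF'$, $j\leq k$, and $u_{k+1}\in F'$, so that the following holds modulo $\fa_i^k$, for all $i$ at once. The vector $Du_i$ equals $(x_i-1)\epsilon_0$, and the other $k$ vectors $Du_j$ are, up to adding multiples of $\epsilon_0$,
$$p\epsilon_1,\quad p\epsilon_2+f\epsilon_1,\quad\dots,\quad p\epsilon_{k-1}+f\epsilon_{k-2},\quad f\epsilon_{k-1}\, .$$
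In particular:
\begin{enumerate}
\item[(i)] modulo $\fa_i$, all the $Du_j$'s are multiples of a single vector.
\end{enumerate}

Let $A=\Lambda^k/\langle Du_1,\dots,Du_{k+1}\rangle$. In $A/\fa_i^kA$ we have $\epsilon_0=0$. Reading the above relations from the two ends, we also get $p^l\epsilon_l=0$ and $f^{k-l}\epsilon_l=0$ for $1\leq l\leq k-1$. Every monomial of degree $k-1$ in $p$ and $f$ is divisible by $p^l$ or by $f^{k-l}$. Therefore $\fa_i^{k-1}A=\fa_i^kA$, and Nakayama's Lemma gives:
\begin{enumerate}
\item[(ii)] there is $s_i\in1+\fa_i$ such that $s_i\,p_i^{k-1}A=0$.
\end{enumerate}

\smallskip

\emph{The rank estimate.} Let $J'=\rho(F_a*J)$ and $\Lambda'=\Z[H_1(F_r)]$. We write $\rho$ also for the induced map $\Lambda\to\Lambda'$. Let $R'\subset(\Lambda')^r$ be the submodule generated by the Fox vectors of the elements of $J'$, or equivalently of any generating set of $J'$. By the chain rule and the surjectivity of $\rho$, the module $A'=(\Lambda')^r/R'$ is a quotient of $A\otimes_\Lambda\Lambda'$.

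Since $r>a$, some $\rho(x_i)$ is non--trivial in $H_1(F_r)$. Then $\rho(x_i)+1$ is not a unit modulo $p_i$, so $\rho(\fa_i)$ lies in a maximal ideal $\fm$ of $\Lambda'$. By (i) and the chain rule, the image of $R'$ in $(\Lambda'/\fm)^r$ has dimension at most $a+1<r$. By (ii), $A'$ is annihilated by $\lambda=\rho(s_i)p_i^{k-1}$.

Suppose that $J'$ is generated by $r$ elements. Then $A'$ has a square presentation matrix, whose determinant $\delta$ lies in $\fm$. Since $\lambda A'=0$, the element $\delta$ divides $\lambda^r$. On the other hand, $J'$ maps onto $H_1(F_r)$, so $\delta$ has augmentation $\pm1$. In particular, the prime element $p_i$ of $\Lambda'$ does not divide $\delta$. Hence $\delta$ divides $\rho(s_i)^r$, and $\rho(s_i)\in\fm$. This contradicts $s_i\in1+\fa_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{pairs}}
By Theorem~\ref{high}, no other pairs occur, and the unknotted handlebody realizes $(g,g)$. Let $1\leq h\leq k\leq g-1$, and set
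$$a=h-1,\qquad k'=k-a\geq1,\qquad g'=g-a\geq k'+1\, .$$
We first construct a handlebody $H^*$ of genus $g'$ whose complement $M^*$ has cut number $k'$.

If $k'=1$, apply Lemma~\ref{rigid} to any handlebody of genus $g'$ and any epimorphism onto $\Z$.

If $k'\geq2$, take $J=\langle u_1,\dots,u_{k'+1}\rangle\subset F_{k'}$ as in Proposition~\ref{algebra}. The elements
$$u_1,\ \dots,\ u_{k'},\ u_{k'+1}x_{k'+1},\ x_{k'+2},\ \dots,\ x_{g'}$$
normally generate $F_{g'}$. Realize them by a link, using the theorem of Cochran and Levine, and use the base paths of the meridians as the legs of a handcuff graph. The group of each boundary torus of the link has cyclic image in $F_{g'}$. This image is generated by the image of the meridian, which is primitive in homology and hence not a proper power.

Killing $x_{k'+1},\dots,x_{g'}$, we get an epimorphism from the group of the graph complement onto $F_{k'}$. It sends the group of the boundary surface onto $J$, and $J$ is generated by images of based meridians. Now apply Lemma~\ref{rigid}, obtaining $H^*$, $M^*$ and $\varphi^*$.

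\smallskip

In both cases, let $H$ be the boundary connected sum, along a splitting sphere, of $H^*$ and an unknotted handlebody of genus $a$. Then $\pi_1(M)=F_a*\pi_1(M^*)$, so $\cut(M)=a+k'=k$. A spine of $H$ contains the split union of a knot and a trivial link with $a$ components, so $\hb(H)\geq h$. If $k'=1$, then $h=k$ and we are done.

Let $k'\geq2$. Suppose that some constituent link $L_\Gamma$ has a homology boundary sublink $L$ with $r\geq h+1=a+2$ components. We get an epimorphism
$$\theta\colon\pi_1(M)\to\pi_1(\compl(L))\to F_r\, .$$
Its restriction to $\pi_1(M^*)$ has non--cyclic image. By Lemma~\ref{rigid}, $\theta=\rho\circ(\mathrm{id}*\varphi^*)$ for an epimorphism $\rho\colon F_a*F_{k'}\to F_r$. So the group
$$J'=\theta(\pi_1(S))=\rho(F_a*J)$$
has rank greater than $r$, by Proposition~\ref{algebra}.

By construction, $J'$ is generated by images of based meridians of $H$. So the kernel of $H_1(S)\to H_1(H)$ maps onto $H_1(J')$. This kernel is generated by the meridians of the $g$ components of $L_\Gamma$, and $\theta$ kills those of the $g-r$ components outside $L$. Hence the free group $J'$ has rank at most $r$. This contradiction shows that $\hb(H)=h$. \qed

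\section{Perspectives}\label{persp}

The comparison between intrinsic and extrinsic knotting is now settled for the eight instances of \cite{BF}. Two further questions arise in genus $g\geq3$, and we leave them open.

\begin{enumerate}
\item[(a)] Is the number $\hb(H)$ intrinsic? Theorem~\ref{pairs} shows only that it is not a function of $\cut(M)$ and $g$.
\item[(b)] By Theorem~\ref{genus3}, the existence of a trivial constituent link may depend on the embedding of $M$. Which complements $M$ have the property that every handlebody with complement $M$ has such a link?
\end{enumerate}

\end{document}
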